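\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\phi{\varphi}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}^{+}}

\title[Flexible Kokotsakis polyhedra with arbitrary base]{Flexible Kokotsakis polyhedra with arbitrary polygonal base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Kokotsakis polyhedron is a polygon surrounded by a belt of faces, with all interior vertices of degree four. The flexible ones have been classified for triangular and quadrangular bases. We treat $n$-gonal bases for all $n$. A flexible polyhedron with vertices of elliptic type is a tree-like compound of equimodular blocks, unless two blocks satisfy a Poncelet closure condition of order at most $8(n-2)$. For origami in which only flat-foldable vertices have collinear creases there is no exception: flexibility amounts to a sign condition and the triviality of an explicit word in a free product. For arbitrary vertices we prove an analog of Ritt's theorem: every flex follows from three classical identities, unless a closure condition holds whose order is not a power of two. An example shows that this exception is necessary. The proofs compare groups of deck transformations along the belt.
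\end{abstract}

\maketitle

\section{Introduction}
\subsection{Kokotsakis polyhedra}
Take a planar $n$-gon, called the \emph{base}, hinge a quadrilateral to each of its sides, and fill the gap at each vertex with a triangle. The result is a \emph{Kokotsakis polyhedron}. The dihedral angle at one side of the base determines the angle at the next side up to two choices. After $n$ steps one must return to the initial value, and this usually leaves finitely many positions. The problem, which goes back to Kokotsakis \cite{Kok33}, is to determine when the belt closes identically, so that the polyhedron flexes with rigid faces.

For $n=3$ this is the problem of flexible octahedra, solved by Bricard \cite{Bri97}. For $n=4$ it was solved by Izmestiev \cite{Izm17}. In this paper $n$ is arbitrary.

There are two simple sources of flexibility. Several vertices may move along one elliptic curve, with phase shifts that add up to a period. And two flexible belts may be cut open at an edge and joined. We show that for vertices of elliptic type these two constructions give all flexible polyhedra, apart from those subject to one of finitely many closure conditions for each $n$. For origami we obtain a necessary and sufficient criterion with no such proviso. We also deal with degenerate vertices and with closure conditions of order $2^k$.

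One part of the problem remains open. Closure conditions of other orders do produce further flexes. We construct one of them, but we do not list them all.

\subsection{Towers of double covers}
The configuration curve of a flex covers the curve of every vertex, and also the projective line of every dihedral angle. Each of these covers is a tower of double covers. It need not be regular, but its deck transformations form a $2$-group, which is non-trivial unless the cover has degree one.

Going around the base we thus get a cyclic sequence of finite groups, any two neighbors being nested. At a local minimum of this sequence we divide the curve by the minimal group. The quotient still carries a part of the belt, and it has two involutions which fold the two end vertices of that part. Repeating this, we arrive at a single vertex whose two foldings both lift to a branched cover. Their composition permutes the branch points, and therefore has finite order.

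\subsection{Related work}
The use of branched covers in this problem is due to Izmestiev \cite{Izm17}, who pointed out the analogy with Ritt's theory \cite{Ritt22}. We use his parametrization of a single vertex, but not his classification. The last step above, in which a shift preserves a finite branch set, occurs in his analysis of irreducible couplings. Foldings of quadrilaterals were introduced by Darboux \cite{Dar79}.

For $n=4$, real examples in two of Izmestiev's classes were constructed in \cite{EI19,NRKM26}. Non-planar faces were studied in \cite{LOM24,Liu26}, in the first of these by means of field extensions. For general $n$, Kokotsakis \cite{Kok33} found the criterion for infinitesimal flexibility, and Karpenkov \cite{Kar10} described an elimination procedure. The isogonal family is treated in \cite{Naw22}. Hu, Lin, Zheng and Bi \cite{HLZB24} described origami vertices by Lorentz transformations and studied equimodular origami polygons. We know of no earlier classification result for $n\ge5$ beyond such families.

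Our descent through normalizers of $2$-groups resembles the proof of Alperin's fusion theorem \cite{Alp67}. Theorem \ref{thm:Free} is of the same kind as the theorems of White \cite{Whi88} and Cohen \cite{Coh95} on groups generated by translations and powers. We use none of these results.

\subsection{Organization of the paper}
Section \ref{sec:Prelim} fixes the notation. Section \ref{sec:List} states the Main Theorem and describes its classes. Section \ref{sec:Chains} contains the descent, and Section \ref{sec:Proof} derives the classification from it. The exceptional example is built in Section \ref{sec:Example}.

\section{Notation and preliminaries}
\label{sec:Prelim}
\subsection{The equation of a vertex}
Let $A_1,\dots,A_n$ be the vertices of the base, with indices modulo $n$. Let $\phi_i$ be the exterior dihedral angle at $A_iA_{i+1}$, and put $z_i=\tan(\phi_i/2)$. The planar angles at $A_i$ are $\delta_i$ in the base, $\alpha_i$ in the face along $A_{i-1}A_i$, $\beta_i$ in the triangle, and $\gamma_i$ in the face along $A_iA_{i+1}$. They lie in $(0,\pi)$. Self-intersections are allowed.

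Fix $i$ and write $\phi,\psi,z,w$ for $\phi_{i-1},\phi_i,z_{i-1},z_i$. The unit vectors along the two edges of the triangle at $A_i$ have scalar product $\cos\beta$. This gives
\begin{equation}
\label{eqn:Trig}
\sin\phi\sin\psi=D\cos\phi\cos\psi+A\cos\phi+B\cos\psi+C,
\end{equation}
where
\[
D=\cos\delta,\quad A=\cot\gamma\sin\delta,\quad B=\cot\alpha\sin\delta,\quad
C=\frac{\cos\beta-\cos\alpha\cos\gamma\cos\delta}{\sin\alpha\sin\gamma}.
\]
In terms of $z$ and $w$ this is Bricard's equation
\begin{equation}
\label{eqn:Bricard}
4zw=az^2w^2+bz^2+cw^2+d,
\end{equation}
\[
\begin{aligned}
a&=C+D-A-B, &\qquad b&=C-D-A+B,\\
c&=C-D+A-B, & d&=C+D+A+B.
\end{aligned}
\]

We need two facts from \cite[Section 2.4]{Izm17}. A vertex is \emph{elliptic} if $\alpha\pm\beta\pm\gamma\pm\delta\notin2\pi\Z$ for all signs. Then the curve \eqref{eqn:Bricard} is isomorphic to $\C/\Lambda$ by means of
\begin{equation}
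\label{eqn:Param}
z=pf(t),\qquad w=qf(t+t_0),
\end{equation}
where $f$ is a Jacobi function $\sn$ or $\cn$ and $\Lambda$ is its period lattice. We call a vertex \emph{linear} if it is an isogram ($\alpha=\gamma$, $\beta=\delta$) or an antiisogram ($\alpha+\gamma=\beta+\delta=\pi$). Then every component of \eqref{eqn:Bricard} on which both variables vary is the graph of a \emph{monomial map} $w=\kappa z^{\pm1}$.

The function $f$ has degree two, and there is a half-period $\eta$ with $f(t+\eta)=-f(t)$. For every half-period $h\in\frac12\Lambda$, the function $f(t+h)$ is a monomial map of $f(t)$.

\subsection{Flexes and their function fields}
A \emph{flex} is a non-constant real analytic family $(\phi_1,\dots,\phi_n)$ of solutions of the $n$ vertex equations. By the curve selection lemma, a polyhedron with a continuous deformation has a flex. A flex is \emph{trivial} if some $\phi_i$ is constant. In that case, wherever a fixed strip meets a moving one, the lateral edge of the fixed strip lies on the axis of the moving one. The moving strips then form open chains with no closing condition. From now on all flexes are non-trivial.

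Regard the $z_i$ as meromorphic functions of the parameter, and put
\[
K_i=\R(z_i),\qquad E_i=\R(z_{i-1},z_i),\qquad F=\R(z_1,\dots,z_n).
\]
By \eqref{eqn:Bricard}, the field $E_i$ has genus at most one, and degree at most two over $K_{i-1}$ and over $K_i$.

The field $\R$ is algebraically closed in $F$. Hence every field between $\R$ and $F$, other than $\R$, defines a connected compact Riemann surface, and inclusions define branched covers. Points and branch points are always complex points. Automorphisms fix the constants. A quadratic extension has one non-trivial automorphism, which we call its \emph{involution}. For $E_i/K_{i-1}$ and $E_i/K_i$ these are the two foldings of the vertex.

\section{The list of flexible Kokotsakis polyhedra}
\label{sec:List}

\begin{mainthm}
Consider Kokotsakis polyhedra with an $n$-gonal base, $n\ge3$.
\begin{enumerate}
\item If all vertices are elliptic or linear, then every flex is of cactus type or of periodic type.
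\item Let all vertices be developable, and let those with two collinear creases be flat-foldable. Then the polyhedron has a flex through the flat position if and only if it satisfies the word condition.
\item With no assumption on the vertices, every flex is elementary or resonant.
\item For some $n$, there is a polyhedron with a regular base and a flex that is not elementary.
\end{enumerate}
\end{mainthm}

\subsection{Cactus type}
\label{sec:Cactus}
Mark $A_1,\dots,A_n$ on a circle, so that each $z_i$ belongs to an arc. Divide the elliptic vertices into \emph{blocks} with pairwise disjoint convex hulls. Join every elliptic vertex by a chord to the next vertex of its block. The hulls cut the disk into \emph{regions} bounded by arcs and chords. The conditions are as follows.
\begin{enumerate}
\item The vertices of a block are equimodular: their curves have parametrizations $(p_if(t),\,q_if(t+t_i))$ with $p_i,q_i,t_i\in\C$ and the same function $f$.
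\item For each block there are half-periods $h_i$ such that the sum of $t_i+h_i$ over the block is a period.
\item To the chord from $A_i$ to $A_j$ attach the monomial map $z_i\mapsto z_{j-1}$ defined by $q_if(t)\mapsto p_jf(t+h_i)$. Then, around each region, the maps of the chords and of the linear vertices compose to the identity.
\end{enumerate}
A flex is of \emph{cactus type} if these conditions hold and if on each block
\begin{equation}
\label{eqn:Block}
z_{i-1}=p_if(t+\theta_i),\qquad z_i=q_if(t+\theta_i+t_i),
\end{equation}
where $\theta_j\equiv\theta_i+t_i+h_i$ for every chord $A_iA_j$. Each block has its own parameter $t$.

Conversely, conditions 1--3 give a one-parameter family of complex solutions. Indeed, \eqref{eqn:Block} is consistent by condition 2, and each region has one free variable by condition 3. Every chord imposes one equation between a block and a region. Blocks and regions form a tree, so these equations can be solved one after another. The family is a flex near any real member at which all equations \eqref{eqn:Trig} can be solved for $\psi$ by the implicit function theorem.

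For $n=4$ this type comprises the isogonal, equimodular, conjugate-modular, linear compound, linearly conjugate and chimera classes of \cite{Izm17}, as far as their vertices are elliptic or linear.

\subsection{Periodic type}
A flex is of \emph{periodic type} if there are two disjoint sets of vertices, each satisfying condition 1 above, such that for each of them
\[
2\sum t_i\in\C/\Lambda\quad\text{has finite order }r,\qquad 2\le r\le8(n-2).
\]
This is the closure condition of the porisms of Poncelet and Darboux. For a given $n$ there are finitely many such conditions. The orthodiagonal polyhedra of \cite{Izm17} with elliptic vertices have $r=2$.

\subsection{Origami}
\label{sec:Origami}
A vertex is \emph{developable} if $\alpha+\beta+\gamma+\delta=2\pi$. Then
\[
a=\frac{2\sin\delta\sin(\beta+\delta)}{\sin\alpha\sin\gamma},\quad
b=\frac{2\sin(\alpha+\beta)}{\sin\gamma},\quad
c=\frac{2\sin(\beta+\gamma)}{\sin\alpha},\quad d=0.
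\]
The vertex is \emph{flat-foldable} if $a=0$, and it has two collinear creases if $bc=0$. A \emph{mode} is a non-zero root $\mu$ of $b\mu^2-4\mu+c$. The roots are real and simple, because
\[
4-bc=\frac{4\sin\beta\sin\delta}{\sin\alpha\sin\gamma}.
\]

Let $\Aff$ be the group of increasing affine maps of $\R$. In the free product $\Aff*\,\R$, write $[\tau]$ for the element $\tau$ of the second factor. To a vertex with a mode $\mu$ assign an element $g$ of this group. If $a=0$, then $g$ is the map $X\mapsto\mu^2X$. If $abc\ne0$, let $\mu'$ be the other mode, and put
\[
g=\ell_{\rho'}^{-1}\,[\tau]\,\ell_\rho,\qquad
\tau=\log\Bigl|\frac{\mu}{\mu'}\Bigr|,\qquad
\ell_\rho(X)=\frac{2X-\rho}{|\rho|},
\]
\[
\rho=\frac{ab}{4-bc}=\frac{\sin\alpha\sin\delta}{\sin\beta\sin\gamma}-1,\qquad
\rho'=\frac{ac}{4-bc}=\frac{\sin\gamma\sin\delta}{\sin\alpha\sin\beta}-1.
\]
The \emph{word condition} says that for some choice of modes
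\[
\mu_1\cdots\mu_n>0\qquad\text{and}\qquad g_n\cdots g_1=1\ \text{ in }\Aff*\,\R.
\]
It is checked by successive cancellations. For example, if $\rho_1'=\rho_2$ and $\tau_1=-\tau_2$, then $g_2g_1$ is an affine map. It moves the origin when $\rho_1\rho_2'<0$, so that such pairs can cancel without being linear couplings.

\subsection{Elementary and resonant flexes}
Write $L\prec M$ if $M$ is obtained from $L$ by finitely many quadratic extensions, possibly none. We have $K_i\prec E_i\prec F$. A field $L\prec F$ is \emph{small} if its genus is at most one. A \emph{walk} is a sequence of small fields in which, of any two neighbors, one is a quadratic extension of the other. A flex defines the closed walk $K_0,E_1,K_1,\dots,E_n,K_n=K_0$, with immediate repetitions omitted. Two walks are \emph{equivalent} if they are related by the following moves and their inverses.
\begin{enumerate}
\item Replace $L,L',L$ by $L$.
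\item Let $V=\{1,\sigma,\sigma',\sigma\sigma'\}$ be a Klein four-group of automorphisms of a small field $N$. Replace two adjacent sides of the square of fixed fields $N,N^\sigma,N^V,N^{\sigma'}$ by the other two sides.
\end{enumerate}
A flex is \emph{elementary} if its closed walk is equivalent to a single field.

Over $\C$, a four-group acts on a curve of genus at most one in only three ways: by $s\mapsto\pm s^{\pm1}$ on a line, by $t\mapsto\pm t,\ \pm t+\eta$ on a torus, or by the half-period shifts of a torus. The three squares express the identity $(s+s^{-1})^2=s^2+s^{-2}+2$, Landen's transformation, and the factorizations of the duplication map into two isogenies. So an elementary flex is a formal consequence of these three identities.

The \emph{derived} fields form the smallest family of small fields that contains all $K_i$ and $E_i$ and has the following two properties. The compositum and the intersection of two derived fields are derived whenever they are small. If $L\subset L'$ are derived, then so are the intermediate fields and the conjugates of $L'$ over $L$ in $F$.

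A flex is \emph{resonant} if some derived field $N$ has two derived subfields of index two whose involutions satisfy the following conditions.
\begin{enumerate}
\item Their product has a finite order that is not a power of two.
\item Both extend to automorphisms of one field $M$ of genus at least two, where $N\subset M\subset F$.
\end{enumerate}

\begin{rem}
If the faces are rigid but not planar, then constants are added to $\phi$ and $\psi$ in \eqref{eqn:Trig}. This does not change the fields. Hence part 3 of the Main Theorem and all of Section \ref{sec:Chains} hold for such polyhedra too.
\end{rem}

\section{Chains of coupled four-bar linkages}
\label{sec:Chains}
In this section the field of constants is $\R$ or $\C$, and it is algebraically closed in all function fields considered.

\subsection{Deck transformations of a tower}
\begin{lem}
\label{lem:Tower}
Let $L\prec M$.
\begin{enumerate}
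\item Every intermediate field $N$ satisfies $L\prec N\prec M$.
\item $\Aut(M/L)$ is a $2$-group, and it is non-trivial if $L\ne M$.
\item Let $L'\subset M$ be a quadratic extension of $L$. Then $\Aut(M/L')$ has index at most two in $\Aut(M/L)$, and every element outside it restricts to the involution of $L'/L$.
\end{enumerate}
\end{lem}
\begin{proof}
The Galois group of the normal closure of $M/L$ is a $2$-group. In a $2$-group every proper subgroup is properly contained in its normalizer. This gives the first two statements. The third holds because $L'/L$ is normal.
\end{proof}

Consider a linear or cyclic sequence of fields $L_k\prec M$ in which neighbors differ by a quadratic extension. The groups $\Aut(M/L_k)$ of any two neighbors are nested.

\begin{dfn}
A \emph{dip in $M$} is a segment $L_i,\dots,L_j$, $j\ge i+2$, whose interior members have one and the same group $H$, while both end members have larger groups.
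\end{dfn}

In a linear sequence without dips, the groups first increase and then decrease, in the weak sense. In a cyclic sequence either all groups are equal, or each of them contains the group $H$ of some dip.

\begin{lem}
\label{lem:Dip}
A dip lies in $M^H$, and $L_i\subset L_{i+1}$, $L_j\subset L_{j-1}$. There are automorphisms $\sigma,\sigma'$ of $M$ that induce involutions of $M^H$ and extend the involutions of $L_{i+1}/L_i$ and $L_{j-1}/L_j$, respectively.
\end{lem}
\begin{proof}
Take $\sigma\in\Aut(M/L_i)\setminus H$ and $\sigma'\in\Aut(M/L_j)\setminus H$. By Lemma \ref{lem:Tower} they extend the two involutions, they normalize $H$, and their squares lie in $H$.
\end{proof}

\subsection{Reduced cycles}
A \emph{reduced cycle} is a cyclic sequence $K_0,E_1,K_1,\dots,E_m$, $K_m=K_0$ of subfields of a function field such that for all $i$
\[
[E_i:K_{i-1}]=[E_i:K_i]=2,\qquad K_{i-1}\ne K_i,\qquad E_i\ne E_{i+1}.
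\]
Then $E_i=K_{i-1}K_i$, and so $m\ge3$. Let $F_0$ be the compositum of the cycle. We have $E_i\prec F_0$. The degree $[F_0:E_i]$ does not depend on $i$ and lies between $2$ and $2^{m-2}$.

\begin{thm}
\label{thm:Fold}
In a reduced cycle, at least two indices $i$ have the following property. There is a field $M\subset F_0$, containing $E_i$ and one of $E_{i-1},E_{i+1}$, such that the involutions of $E_i/K_{i-1}$ and $E_i/K_i$ both extend to automorphisms of $M$.
\end{thm}
\begin{proof}
The groups of $F_0$ over the members of the cycle are non-trivial by Lemma \ref{lem:Tower}. Their intersection is trivial, because the members generate $F_0$. Hence the groups are not all equal, and they do not all contain the group of one dip. So there are at least two dips in $F_0$. Their interiors are disjoint, and it suffices to find an index in each.

Start with $M=F_0$. By Lemma \ref{lem:Dip}, a dip in $M$ has the form $K_{i-1},E_i,\dots,E_j,K_j$. If $i=j$, then $\sigma$ and $\sigma'$ are the required extensions.

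Let $i<j$, and consider the same segment in the proper subfield $N=M^H$ of $M$. The field $N$ contains $E_i\ne E_{i+1}$, and it has the same degree over all of $E_i,\dots,E_j$. Hence its groups over the members of the segment are non-trivial. Because of $\sigma$, these groups decrease strictly at the first step. Because of $\sigma'$, they increase strictly at the last step. So the segment contains a dip in $N$. Each $E_l$ in this dip has a neighbor $E_{l\pm1}$ inside $N$.

Replace $M$ by $N$ and repeat. The degree of $M$ over the members drops each time, so the process ends with $i=j$.
\end{proof}

\begin{thm}
\label{thm:Period}
In a reduced cycle, let all $K_i$ be rational and all $E_i$ have genus one. Then for at least two indices $i$ the product of the two involutions of $E_i$ has order between $2$ and $8(m-2)$.
\end{thm}
\begin{proof}
Take $E=E_i$, its neighbor $E'$, and $M$ from Theorem \ref{thm:Fold}. Both involutions are point reflections of the torus, so their product $T$ is a non-zero shift.

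The fields $E$ and $E'$ are double covers of their common rational field, each with four branch points. The two branch sets are different. Otherwise the two square roots would differ by a constant factor, and $E=E'$. Hence $EE'=E(\sqrt e)$ is branched over $E$ in a non-empty set $Z$ of at most eight points.

The classes in $E^*/E^{*2}$ that become squares in $M$ form a vector space over $\Z/2$. Its dimension is at most $m-2$, since $[M:E]\le2^{m-2}$. It is invariant under $T$, because $T$ extends to $M$. So the span of all translates of $e$ has a basis of at most $m-2$ translates. Therefore all sets $T^k(Z)$ lie in the union of $m-2$ of them. The shift $T$ thus has an orbit of at most $8(m-2)$ points.
\end{proof}

This gives a converse to Poncelet's theorem for pencils of conics.

\begin{cor}
Let smooth complex conics $C_1,\dots,C_n$ meet a smooth conic $C$ transversally. Suppose that there is a one-parameter family of $n$-gons inscribed in $C$ whose $i$-th side touches $C_i$. Then either two cyclically consecutive $C_i$ lie in a pencil with $C$, or at least two of the pairs $(C,C_i)$ have closed Poncelet polygons of their own.
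\end{cor}
\begin{proof}
The oriented chords of $C$ tangent to $C_i$ form a curve of genus one. Its two projections to $C$ are branched over $C\cap C_i$, see \cite{GH78}. If the first alternative fails, the family gives a reduced cycle. The product of the two involutions is the square of the Poncelet map.
\end{proof}

\section{Proof of the classification theorem}
\label{sec:Proof}
\subsection{Elliptic and linear vertices}
At a linear vertex $K_{i-1}=K_i$. Write down the cyclic list of the triples $(K_{i-1},E_i,K_i)$ of the elliptic vertices. Whenever two consecutive entries $(K,E,K')$ and $(K',E,K'')$ have the same middle field, merge them into one entry $(K,E,K'')$, which carries the vertices of both. If $K=K''$, delete this entry and call its set of vertices a \emph{finished block}. The process ends with the empty list or with a reduced cycle.

Every elliptic vertex comes with the shift $\eta_i$ of the torus of $E_i$ that changes the signs of $z_{i-1}$ and $z_i$. We claim that two statements hold throughout the process.
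\begin{itemize}
\item All vertices of an entry have the same shift $\eta$.
\item If $A_i,A_j$ are consecutive among the vertices still in the list, then $z_{j-1}$ is a monomial map of $z_i$.
\end{itemize}
Both hold at the start. When two entries are merged, their shifts change the sign of the same function of degree two. No non-zero shift preserves such a function, so the shifts coincide. When a block is finished, its last variable is a M\"obius function of its first, and $\eta$ changes the signs of both. An odd M\"obius map is monomial. This proves the claim.

Now consider an entry or a finished block, and let $f$ be the function \eqref{eqn:Param} of its first vertex. Each of its variables has degree two and changes sign under $\eta$. So it has zeros $\zeta,\zeta+\eta$ and poles $\zeta',\zeta'+\eta$. By Abel's theorem $\zeta'-\zeta$ is one of the two half-periods other than $0$ and $\eta$. Hence the divisor is a translate of the divisor of $f$, and all variables have the form \eqref{eqn:Block}.

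The functions $f(t+\theta)$ and $f(t+\theta')$ have involutions whose product is the shift by $\pm2(\theta'-\theta)$. If $A_j$ follows $A_i$ in the entry, then $K_i=K_{j-1}$, so that $h_i=\theta_j-\theta_i-t_i$ is a half-period. In a finished block this also holds when $A_i$ is the last vertex and $A_j$ the first.

Suppose that the list becomes empty. When a block is finished, its vertices are consecutive among those still in the list. So the blocks do not cross. We have just proved conditions 1 and 2 of Section \ref{sec:Cactus}. The maps in condition 3 hold identically along the flex, so they compose to the identity. The flex is of cactus type.

Suppose that a reduced cycle of length $m\le n$ remains. For each entry, the product of its two involutions is the shift by $\pm2\sum t_i$, because $2h_i\in\Lambda$. By Theorem \ref{thm:Period} the flex is of periodic type. This proves part 1.

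\subsection{Developable vertices}
Define germs of functions at $+\infty$ by
\[
h_\tau(\cosh u)=\cosh(u+\tau),\quad\text{that is,}\quad
h_\tau(X)=X\cosh\tau+\sqrt{X^2-1}\,\sinh\tau .
\]

\begin{thm}
\label{thm:Free}
The group of germs generated by $\Aff$ and by the $h_\tau$ is the free product $\Aff*\,\R$.
\end{thm}
\begin{proof}
Otherwise there is a relation $l_mh_{\tau_m}\cdots l_1h_{\tau_1}=\id$ with $m\ge1$, all $\tau_i\ne0$, and all $l_i\in\Aff\setminus\{\id\}$. In the field of real meromorphic germs at $\infty$ put
\[
X_0=X,\qquad Y_i=h_{\tau_i}(X_{i-1}),\qquad X_i=l_i(Y_i),\qquad r_i=X_{i-1}+\sqrt{X_{i-1}^2-1}.
\]
Let $K_i=\R(X_i)=\R(Y_i)$ and $E_i=\R(r_i)$. We have
\[
2X_{i-1}=r_i+r_i^{-1},\qquad 2Y_i=e^{\tau_i}r_i+e^{-\tau_i}r_i^{-1}.
\]
The involutions of $E_i$ are $r\mapsto1/r$ and $r\mapsto e^{-2\tau_i}/r$, so $K_{i-1}\ne K_i$. The covers $E_i/K_i$ and $E_{i+1}/K_i$ are branched at $X_i=l_i(\pm1)$ and at $X_i=\pm1$. These sets differ, because $l_i$ is increasing and is not the identity. So we have a reduced cycle.

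Take $E=E_i$, its neighbor $E'$, and $M$ from Theorem \ref{thm:Fold}. The branch set of $M/E$ is finite and invariant under $r\mapsto e^{2\tau_i}r$. Hence it lies in $\{0,\infty\}$. On the other hand, $EE'/E$ is a connected double cover of a line, so it has branch points. These differ from $0$ and $\infty$, since $E'$ is unramified over the point at infinity of the common field of $E$ and $E'$. As $EE'\subset M$, this is a contradiction.
\end{proof}

We now prove part 2. In the variables $x=1/z$, $y=1/w$, a developable vertex has the equation
\[
by^2-4xy+cx^2+a=0.
\]
Near the flat position $z=w=0$, its branches on which both angles vary are graphs $w=z/\mu+O(z^3)$, one for each mode. So a flex through the flat position exists if and only if, for some modes, these $n$ germs compose to the identity.

If $a=0$, then $y=\mu x$, and $y^2=g(x^2)$. If $abc\ne0$, then the curve is the hyperbola
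\[
x=s+\frac{\rho}{4s},\qquad y=\mu s+\frac{\mu'\rho}{4s},
\]
and the mode $\mu$ corresponds to $s\to\infty$. Put $e^u=4s^2/|\rho|$. Since $\rho'=\mu\mu'\rho$, we get
\[
\ell_\rho(x^2)=\cosh u,\qquad \ell_{\rho'}(y^2)=\cosh(u+\tau).
\]
So again $y^2=g(x^2)$, with $[\tau]$ acting as $h_\tau$.

By Theorem \ref{thm:Free}, the composition of the $n$ germs preserves $x^2$ if and only if $g_n\cdots g_1=1$ in the free product. In that case it is $x\mapsto\pm x$, with the sign of $\mu_1\cdots\mu_n$. This proves part 2.

\subsection{Arbitrary vertices}
Equivalence of walks is homotopy in the complex whose vertices, edges and faces are the small fields, the quadratic extensions and the four-group squares.

\begin{lem}
\label{lem:Small}
A closed walk whose members lie in one small field $N$ is equivalent to a single field. Hence two walks in $N$ with the same ends are equivalent.
\end{lem}
\begin{proof}
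By Lemma \ref{lem:Tower} we may assume that the walk starts and ends at $N$. Take a member $L$ with the largest index $[N:L]$. If this index exceeds one, both neighbors $L',L''$ are extensions of $L$. If $L'=L''$, apply the first move. Otherwise $L'L''/L$ has a four-group as its Galois group, and the second move replaces $L$ by $L'L''\subset N$. In both cases the sum of the indices decreases.
\end{proof}

\begin{lem}
\label{lem:NoDips}
Let the flex be non-resonant, and let $M\subset F$ have genus at least two. Then every walk of derived subfields of $M$, closed or with fixed ends, is equivalent to such a walk without dips in $M$.
\end{lem}
\begin{proof}
We use induction on the genus of $M$. Consider a dip $L_i,\dots,L_j$, with $H,\sigma,\sigma'$ as in Lemma \ref{lem:Dip}. Since $M$ is not small, $H\ne1$. So $M^H$ has smaller genus than $M$. We claim that the dip is equivalent to a walk of derived subfields of $M^H$, each of which is fixed pointwise by $\sigma$ or by $\sigma'$.

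\smallskip
\noindent\emph{Case 1.} The genus of $M^H$ is at least two.

By induction the dip is equivalent to a walk without dips in $M^H$. Along this walk the groups $\Aut(M^H/L)$ first increase and then decrease. The first group contains $\sigma$ and the last contains $\sigma'$. So each group contains one of them.

\smallskip
\noindent\emph{Case 2.} The field $M^H$ is small.

Let $N\subset M^H$ be the smallest field that contains the dip and is invariant under $\sigma$ and $\sigma'$. It is obtained by taking composita and conjugates over $L_i$ and $L_j$, so it is derived. The fields $N^\sigma\supset L_i$ and $N^{\sigma'}\supset L_j$ are derived and have index two in $N$.

The group $\Aut(M)$ is finite, so $\sigma$ and $\sigma'$ generate a finite dihedral group $\Delta$ on $N$. Since the flex is not resonant, $\Delta$ is a $2$-group. Hence $N^\Delta=N^\sigma\cap N^{\sigma'}$ is small and derived. Refine
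\[
L_i\subset N^\sigma\supset N^\Delta\subset N^{\sigma'}\supset L_j
\]
to a walk. By Lemma \ref{lem:Small} it is equivalent to the dip. This proves the claim.

\smallskip
Replace the dip by the new walk. For every new member $L$, the group $\Aut(M/L)$ contains $H$ and one of $\sigma,\sigma'$. So it is larger than $H$. Let $\nu_k$ be the number of members of the whole walk whose group has order $2^k$. The replacement decreases $(\nu_0,\nu_1,\dots)$ lexicographically. Only indices with $2^k\le|\Aut(M)|$ occur, so after finitely many replacements no dip is left.
\end{proof}

Now take the closed walk of a non-resonant flex, and put $M=F$. If $M$ has genus at least two, remove the dips by Lemma \ref{lem:NoDips}. Then all members have the same group $H\ne1$, so the walk lies in the field $M^H$ of smaller genus. After finitely many repetitions it lies in a small field, and Lemma \ref{lem:Small} applies. This proves part 3.

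\section{A flex that is not elementary}
\label{sec:Example}
\subsection{A cycle of period three}
For small $u>0$ let $x_1,x_2,x_3$ and $y_1,y_2,y_3$ be the roots of
\[
x^2(x+1)=u,\qquad 2y^2(y+1)=u.
\]
They are real. Up to squares, the discriminants are $u(4-27u)$ and $u(8-27u)$. So the roots generate a Galois extension $M$ of $\R(u)$ with group $S_3\times S_3$. The field $K_{ij}=\R(x_i,y_j)$ is generated by $s=y_j/x_i$, since $x_i=(2s^2-1)/(1-2s^3)$. Consider the cycle
\[
K_{11},\ E_1,\ K_{12},\ E_2,\ K_{22},\ E_3,\ K_{21},\ E_4,\ K_{11},
\]
where each $E_k$ is the compositum of its neighbors. The generators $s,s'$ of these neighbors satisfy
\[
\begin{aligned}
2s^2s'^2+s+s'&=s^2+ss'+s'^2&&\text{for }E_1,E_3,\\
ss'(s+s')+\tfrac12&=s^2+ss'+s'^2&&\text{for }E_2,E_4.
\end{aligned}
\]
The discriminants with respect to $s'$ are
\begin{equation}
\label{eqn:Discr}
(1-s)(1+3s-8s^3)\qquad\text{and}\qquad(s^2-1)(s^2+2s-2).
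\end{equation}
Both have simple roots. The first has two real roots and the second has four. So each $E_k$ has genus one. Its involutions are two transpositions of roots, and their product is a $3$-cycle. Thus $s'=s\circ T$ for a shift $T$ of order three.

\begin{lem}
\label{lem:NotElem}
Let the walk of a flex be obtained from this cycle by inserting fields of genus zero. Then the flex is not elementary.
\end{lem}
\begin{proof}
Let $\omega=dt$ be a holomorphic differential on the torus $\C/\Lambda$ of $E_1$, pulled back to $F$. Put $\Lambda'=\Z[\frac12]\Lambda$. Call a small field of genus one \emph{marked} if $\omega$ is pulled back from it. The cover from $F$ to a marked field has degree $2^k$. Hence the period lattice of $\omega$ on that field contains the period lattice on $F$ with index a power of two. So $t\bmod\Lambda'$ is defined on every marked torus.

To a step from a marked field down to a field of genus zero assign the symbol $\langle\zeta\rangle$, where $t\mapsto2\zeta-t$ is the involution and $\zeta\in\C/\Lambda'$. Assign $-\langle\zeta\rangle$ to the reverse step, and zero to all other steps. Add these up in the free abelian group on the symbols.

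The first move preserves the sum. A square contributes only if its top field is marked and its four-group contains point reflections. Then these reflections have the same center modulo $\Lambda'$. Each way down the square passes from genus one to genus zero once, and contributes the symbol of that center. So the second move preserves the sum too.

In our cycle, $E_1$ contributes $\langle\zeta'\rangle-\langle\zeta\rangle$. This is not zero, because $2(\zeta'-\zeta)$ has order three modulo $\Lambda$. It remains to show that $E_2,E_3,E_4$ are not marked.

The form $\omega$ is fixed by $(y_1y_2y_3)$ and by $(x_2x_3)$. If $E_2$ or $E_4$ is marked, then $\omega$ is fixed by the shift $(x_1x_2x_3)$. If $E_3$ is marked, then $\omega$ is fixed by $(x_1x_3)$, and hence again by $(x_1x_2x_3)$. In all cases $\omega$ descends to
\[
\R\bigl(u,\sqrt{u(4-27u)},\sqrt{u(8-27u)}\bigr).
\]
This is a four-group cover with three branch points. It has genus zero, a contradiction.
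\end{proof}

\subsection{Realization by a polyhedron}
Call an equation \eqref{eqn:Bricard}, together with a real analytic solution in which both variables vary, a \emph{link}.

\begin{lem}
\label{lem:Realize}
A link with $(a-b-c+d)/4=\cos\delta$, $0<\delta<\pi$, is the equation of a vertex with base angle $\delta$.
\end{lem}
\begin{proof}
The coefficients determine $A,B,C$ and $D=\cos\delta$ in \eqref{eqn:Trig}, and $A,B$ determine $\gamma,\alpha$. Along the solution, the unit vectors of the two lateral edges have a constant scalar product. They move on circles with different axes, so this product is not $\pm1$. It defines $\beta$.
\end{proof}

Rescaling $z$ and $w$ turns $a-b-c+d$ into
\begin{equation}
\label{eqn:Scale}
a\lambda-b\mu-c/\mu+d/\lambda
\end{equation}
with arbitrary $\lambda,\mu>0$. Call a link \emph{adjustable} if \eqref{eqn:Scale} takes all negative values. We express the cycle through adjustable links.

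\smallskip
\noindent\emph{The four curves.} Apply one real M\"obius map to both $s$ and $s'$, and call the results $z$ and $w$. For the first quartic in \eqref{eqn:Discr}, choose it so that the branch points become $\pm p,\pm iq$ with $p,q>0$. For the second, choose it so that the real points of the curve lie over $p\le|z|\le q$ with $0<p<q$.

The curve is then $v^2=R(z)$ with an even quartic $R$. The involution $(z,v)\mapsto(-z,-v)$ has no fixed points, so it is a shift and commutes with $T$. Hence it also changes the sign of $w$. The smooth biquadratic curve relating $z$ and $w$ is thus invariant under $(z,w)\mapsto(-z,-w)$ and avoids the four fixed points of this map. So its equation is even, with non-zero coefficients at $z^2w^2,z^2,w^2,1$. The term $zw$ is present, since otherwise the two involutions would commute. We get a link with $abcd\ne0$.

Suppose that $a,-b,-c,d$ have the same sign. Then the two branch values of $z^2$ have the positive product $cd/ab$, which excludes the first quartic. Also there are real points over $z=0$, which excludes the second. So the signs are mixed, and \eqref{eqn:Scale} takes all real values.

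\smallskip
\noindent\emph{The changes of coordinates.} Consecutive curves are now joined by real M\"obius maps. The group $\mathrm{PGL}_2(\R)$ is generated by the dilations $x\mapsto\kappa x$ and by the map $x\mapsto x'=(1+x)/(1-x)$ of order four. With $y=x-1/x$, the latter is composed of the two adjustable links
\[
4xy=4x^2-4,\qquad 4yx'=-y^2x'^2+y^2.
\]
They contribute only fields of genus zero.

\smallskip
We have obtained a closed chain of adjustable links joined by dilations. Reserve one vertex for each link and two for each dilation, even a trivial one. Let $n$ be the total number, and let $\delta=(n-2)\pi/n$, so that $\cos\delta<0$. Rescale the links so that \eqref{eqn:Scale} equals $4\cos\delta$. Split each resulting dilation into two with ratios $\kappa\ne\pm1$. The map $w=\kappa z$ solves the link $4zw=bz^2+cw^2$ determined by
\[
b+c\kappa^2=4\kappa,\qquad b+c=-4\cos\delta .
\]
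By Lemma \ref{lem:Realize}, the chain is a flex of a Kokotsakis polyhedron with planar faces whose base is a regular $n$-gon. By Lemma \ref{lem:NotElem} it is not elementary. This proves part 4 of the Main Theorem.

\end{document}
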